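\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts}
\newcommand{\M}{\mathcal{M}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}^1}
\newcommand{\aut}{\mathrm{aut}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title[Functions with one pole]{Functions with one pole and intersections on moduli spaces of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Shadrin's formulas expressing intersection numbers on moduli spaces of curves via Hurwitz numbers and two-pointed ramification cycles. The proof uses no admissible covers, no virtual classes of spaces of maps, and no ELSV formula. Its geometric steps are the maximum principle and the regluing of one disc. It yields an identity of cycle classes, for an arbitrary ramification type over zero.
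\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In~\cite{sh}, Shadrin wrote certain intersection numbers on moduli spaces of curves as alternating binomial sums of integrals over loci of curves that carry a function with one pole. For $\la\tau_{3g}\tau_0^2\ra_g$ these integrals are Hurwitz numbers (Theorems~2 and~3 of~\cite{sh}, in the arXiv numbering). With Witten's class inserted, the same sum is the basis of his algorithm for $r$-spin intersection numbers (Theorem~4). We regard these three theorems as the main result of~\cite{sh}, and we prove them in full.

\subsection{Earlier proofs}

The geometric proof in~\cite{sh} takes place on a space of admissible covers. It moves a $\psi$-class to the target by Ionel's lemma~\cite{i} and expands it in boundary divisors. Then one has to list the components over these divisors, find their multiplicities, and correct for the forgotten points. This method is developed further in~\cite{sh2,sz}.

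For $\la\tau_{3g}\tau_0^2\ra_g$ there is also a quick deduction~\cite{sh} from the ELSV formula~\cite{elsv}. There all the geometry is contained in the ELSV formula, and Witten's class is not covered.

The closest argument to ours is that of Buryak and Shadrin~\cite[Proposition~2.3]{bs} and Buryak~\cite[Section~2]{bu}. They obtain similar alternating sums for \emph{virtual} double ramification cycles by comparing $\psi$-classes under forgetful maps. This relies on the virtual class of the space of rubber maps and on its splitting property. Moreover, the virtual cycles differ from the cycles of~\cite{sh}: in genus one and degree one, the former is a boundary divisor and the latter is empty.

\subsection{The present proof}

We never compactify a space of functions, and we never describe the boundary of a ramification cycle. Two observations replace this.

First, normalize a function by its leading coefficient at the pole. When the curve degenerates, the critical values stay bounded and do not all tend to zero (Lemma~\ref{crit}). This gives the formula for Hurwitz numbers. The idea of counting covers by a quasihomogeneous Lyashko--Looijenga mapping is well known~\cite{lz,elsv,klz}; the lemma lets us apply it directly on the moduli space of curves.

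Second, a simple zero that comes close to the pole can be cancelled against it by regluing a small disc (Lemma~\ref{collision}). After this, the comparison of $\psi$-classes, which we borrow from~\cite{bs,bu}, becomes Pascal's rule, and the binomial sum follows.

\subsection{Organization of the paper}

Section~2 contains the definitions. In Section~3, we prove Theorem~2 of~\cite{sh}. In Section~4, we state our identity and deduce Theorems~3 and~4 of~\cite{sh}. In Section~5, we prove the identity.

The appendices treat the remaining theorems of~\cite{sh} and are not used in the main proof. Appendix~A gives a short proof of Theorem~1. Appendix~B derives the recursion and its initial values (Theorems~5 and~6). It does use admissible covers, and we claim no essential simplification there.

\section{Definitions}

Moduli spaces are complex orbifolds, and cycle classes have rational coefficients. We fix $g\geq 0$ and a tuple $a=(a_1,\dots,a_s)$ of positive integers, $s\geq 1$. We put
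\[
d=a_1+\dots+a_s,\qquad \rho=2g+s-1,
\]
and assume that $\rho>0$. By $(a,1^k)$ we denote the tuple $a$ followed by $k$ ones. On $\oM_{g,1+s}\ni(C,y,x_1,\dots,x_s)$, let $\LL$ be the cotangent line bundle at $y$, and let $\psi=c_1(\LL)$. Negative powers of $\psi$ are zero.

\subsection{Hurwitz numbers}

Consider functions of degree $d$ on smooth connected curves of genus $g$ that have a single pole, zeros of orders $a_1,\dots,a_s$, and simple branching over $\rho$ given points of $\mathbb{C}^*$. By the Riemann--Hurwitz formula there is no other branching. Let $h_g(a)$ be the number of such functions up to isomorphism, each counted with weight $1/|\aut(f)|$. We write $H(g;d)=h_g(1^d)$.

\subsection{Two-pointed ramification cycles}

Let $V^\circ(a)\subset\M_{g,1+s}$ be the locus where $\sum a_ix_i-dy$ is the divisor of a function $f$. Let $V(a)$ be its closure in $\oM_{g,1+s}$. The following fact is standard.

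\begin{lemma}\label{transv}
The section $\cO(\sum a_ix_i-dy)$ of the universal Jacobian over $\M_{g,1+s}$ is transversal to the zero section. Hence $V^\circ(a)$ is empty or smooth of pure dimension $\rho-1$.
\end{lemma}

\begin{proof}
Deforming the gluing of two charts by a vector field $\epsilon\xi$ multiplies $f$ by $1+\epsilon\,\xi(f)/f$. So, up to sign, the differential of the section is the map $H^1(T_C(-y-\sum x_i))\to H^1(\cO_C)$ induced by $\xi\mapsto\xi(f)/f$. This map of sheaves is injective and its cokernel has finite support. Therefore it is surjective on $H^1$.
\end{proof}

\subsection{Arcs}\label{arcs}

Let $X_k$ be the $k$th fiber power of the universal curve over $\oM_{g,1+s}$. Its points are stable curves $(C,y,x_1,\dots,x_s)$ with $k$ arbitrary points $t_1,\dots,t_k\in C$. Let $Z_k$ be the closure of $V^\circ(a,1^k)$ in $X_k$. It has pure dimension $\rho-1+k$, and $Z_0=V(a)$.

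Every point of $Z_k$ is the center $\tau=0$ of an algebraic arc that lies in $V^\circ(a,1^k)$ for $\tau\neq 0$. The curves $C_\tau$ form a normal surface $\cC$. There is a rational function $f$ on $\cC$ whose restriction to $C_\tau$, for small $\tau\neq0$, has divisor $\sum a_ix_i+\sum t_i-(d+k)y$. Multiply $f$ by a power of $\tau$ so that it has order zero along the component of $C_0$ containing $y$. Then the divisor of $f$ has no vertical part near $y$. So, in a fiber coordinate $z$ centered at $y$,
\begin{equation}\label{local}
f=u(z,\tau)\,z^{-e}\prod_{i\in I}\Bigl(1-\frac{t_i(\tau)}{z}\Bigr),\qquad u(0,0)\neq 0.
\end{equation}
Here $u$ is holomorphic, $I=\{i\mid t_i(0)=y\}$, and $e=d+k-|I|>0$.

\section{Hurwitz numbers of generalized polynomials}

\subsection{The formula}

\begin{theorem}[{\cite[Theorem 2]{sh}}]\label{hurwitz}
We have
\[
h_g(a)=\frac{d^{\rho-1}\rho!}{|\aut(a)|}\int_{V(a)}\psi^{\rho-1}.
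\]
\end{theorem}

\subsection{Critical values}

At a point of $V^\circ(a)$, the form $df/f$ has $\rho$ zeros. Let $v_1,\dots,v_\rho$ be the values of $f$ at these zeros. Take an arc as in Section~\ref{arcs} with $k=0$, and change $z$ so that $f=z^{-d}$ for $|z|\leq\epsilon$.

\begin{lemma}\label{crit}
As $\tau\to0$, the values $v_i$ stay bounded and do not all tend to zero.
\end{lemma}

\begin{proof}
By the maximum principle on $C_\tau$, we have $|f|\leq\epsilon^{-d}$ outside the disc $|z|<\epsilon$. So the $v_i$ are bounded, and $f$ is holomorphic on $\cC$ away from the section $y$.

Suppose that all $v_i$ tend to zero. For fixed $\delta>0$ and small $\tau\ne0$, the set $\{|f|>\delta\}\subset C_\tau$ is a cover of a disc, totally ramified at $y$ and unramified elsewhere. Hence it is a disc, and $y$ is its only marked point. By stability, such a disc contains no vanishing cycle. Therefore $f$ vanishes at all nodes of $C_0$.

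Let $Y$ be the normalized component of $C_0$ containing $y$. A critical point of $f|_Y$ with $f\neq0,\infty$ would be a smooth point of $C_0$, and so a limit of critical points on $C_\tau$. This is excluded by our assumption. Thus $f|_Y$ is branched only over $0$ and $\infty$, so $Y$ is rational and $f|_Y$ has just one zero. But $f$ vanishes at all special points of $Y$ other than $y$. This contradicts stability.
\end{proof}

\subsection{Proof of Theorem~\ref{hurwitz}}

If $f=z^{-d}+\dots$ at $y$, then $v_i\,(dz)^{d}\in\LL^{d}$ does not depend on the choice of $z$. So the $k$th elementary symmetric function $\sigma_k$ of the $v_i$ is a section of $\LL^{dk}$ over $V^\circ(a)$. By Lemma~\ref{crit}, the sections $\sigma_1,\dots,\sigma_\rho$ extend to the normalization of $V(a)$ and have no common zero there. They define a map $\Lambda$ from this normalization to the orbifold $\mathbb{P}(1,2,\dots,\rho)$, with $\Lambda^*\cO(1)=\LL^d$. Hence
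\[
d^{\rho-1}\int_{V(a)}\psi^{\rho-1}=\deg\Lambda\cdot\int_{\mathbb{P}(1,\dots,\rho)}c_1(\cO(1))^{\rho-1}=\frac{\deg\Lambda}{\rho!}.
\]
A general fiber of $\Lambda$ is reduced, and it misses the boundary for dimension reasons. It consists of the functions with given distinct critical values and with labeled zeros. So $\deg\Lambda=|\aut(a)|\,h_g(a)$. \qed

\section{Formulas for intersection numbers}

\subsection{The identity}

By $\pi$ we denote any of the projections $\oM_{g,1+s+k}\to\oM_{g,1+s}$ that forget the last $k$ points.

\begin{theorem}\label{main}
For any $a$ and any $n\geq 0$, we have on $\oM_{g,1+s}$
\begin{equation}\label{identity}
\psi^n=\sum_{j=0}^g\frac{(-1)^j}{g!}\binom{g}{j}\,\pi_*\bigl(\psi^{n-j}\cdot[V(a,1^{g-j})]\bigr).
\end{equation}
\end{theorem}

The top-degree case for an arbitrary $a$ is stated in~\cite{sh2}.

\subsection{The numbers $\la\tau_{3g}\tau_0^2\ra_g$}

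\begin{corollary}[{\cite[Theorem 3]{sh}}]\label{tau}
For any $l\geq0$,
\[
\la\tau_{3g}\tau_0^2\ra_g=\sum_{j=0}^g(-1)^j\binom{g}{j}
\frac{(g+l+1-j)!\,H(g;g+l+1-j)}{g!\,(3g+l-j)!\,(g+l+1-j)^{3g+l-1-j}}.
\]
\end{corollary}

\begin{proof}
For $g=l=0$ both sides equal $1$. Otherwise, integrate~\eqref{identity} with $a=(1^{l+1})$ and $n=3g+l-1$. By the string equation, the left-hand side gives $\int_{\oM_{g,3}}\psi^{3g}=\la\tau_{3g}\tau_0^2\ra_g$. The $j$th term on the right is computed by Theorem~\ref{hurwitz} with $d=g+l+1-j$ and $\rho=3g+l-j$.
\end{proof}

\subsection{Intersections with Witten's class}\label{witten}

Fix $r\geq2$ and labels $m,m_1,\dots,m_s\in\{0,\dots,r-1\}$. Let $c_W(m,m_1,\dots,m_s)$ be Witten's class, pushed forward to $\oM_{g,1+s}$ and divided by $r^g$, as in~\cite{sh,sz}. By definition,
\begin{gather*}
\Bigl\la\tau_{n,m}\prod_{i=1}^s\tau_{0,m_i}\Bigr\ra_g=\int_{\oM_{g,1+s}}\psi^nc_W,\\
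S^n_{g,m}\Bigl(\prod_{i=1}^s\eta_{m_i,a_i}\Bigr)=\int_{V(a)}\psi^nc_W,
\end{gather*}
and both are zero in the unstable case $g=0$, $s=1$. We need only one of the axioms of Witten's class~\cite{jkv,pv,p}, the forgetting of points labeled by zero:
\[
c_W(m,m_1,\dots,m_s,0,\dots,0)=\pi^*c_W(m,m_1,\dots,m_s).
\]

\begin{corollary}[{\cite[Theorem 4]{sh}}]
For any $s\geq1$,
\[
\Bigl\la\tau_{n,m}\prod_{i=1}^s\tau_{0,m_i}\Bigr\ra_g=\sum_{j=0}^g\frac{(-1)^j}{g!}\binom{g}{j}
S^{n-j}_{g,m}\Bigl(\prod_{i=1}^s\eta_{m_i,1}\cdot\eta_{0,1}^{g-j}\Bigr).
\]
\end{corollary}

\begin{proof}
Take $a=(1^s)$ in~\eqref{identity}, multiply by $c_W$, and integrate using the projection formula.
\end{proof}

\subsection{Check in low genera}

For $g>0$, counting products of transpositions gives $H(g;1)=0$, $H(g;2)=1/2$, and $H(g;3)=9^g$. With $l=0$, Corollary~\ref{tau} gives the known values
\[
\la\tau_3\tau_0^2\ra_1=\frac1{24},\qquad \la\tau_6\tau_0^2\ra_2=\frac1{720}-\frac1{1920}=\frac1{1152}.
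\]

\section{Proof of Theorem~\ref{main}}

\subsection{Forgetting $g$ zeros}

The following fact is classical, cf.~\cite[Section~7]{m}.

\begin{lemma}\label{degree}
$\pi_*[V(a,1^g)]=g!\,[\oM_{g,1+s}]$.
\end{lemma}

\begin{proof}
Take a general point of $\M_{g,1+s}$. By the Riemann--Roch theorem, there is an effective divisor $T\sim(d+g)y-\sum a_ix_i$. Any such $T$ consists of $g$ distinct unmarked points. Indeed, otherwise the function with divisor $\sum a_ix_i+T-(d+g)y$ has fewer than $s+g$ distinct zeros. Then our point lies in the image of one of finitely many loci $V^\circ(a')$ with $a'$ of length less than $s+g$. By Lemma~\ref{transv}, their dimensions are less than $3g+s-2=\dim\M_{g,1+s}$.

In particular, no such $T$ contains $y$, so $T$ cannot move in a pencil. Thus $T$ is unique, and the fiber consists of its $g!$ orderings.
\end{proof}

\subsection{A zero meets the pole}

The equation $t_k=y$ defines a Cartier divisor $D\subset X_k$, which we identify with $X_{k-1}$.

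\begin{lemma}\label{collision}
$D\cdot[Z_k]=[Z_{k-1}]$.
\end{lemma}

\begin{proof}
Take a point of $Z_k\cap D$ and an arc centered at it. Choose the coordinate $z$ in~\eqref{local} so that $u(z,0)=1$. For small $\tau$, the function
\[
w=z\,u^{-1/e}\prod_{i\in I}(1-t_i/z)^{-1/e}
\]
is single-valued and injective near a fixed small circle $|z|=\epsilon$. It satisfies $f=w^{-e}$, and $w=z$ at $\tau=0$.

Cut out of $C_\tau$ the disc bounded by this circle. Glue in the disc of the $w$-plane bounded by the image of the circle, and put $y$ at $w=0$. We get a new family of curves with the same central fiber. For $\tau\neq0$, the function $f$ extends to the new disc as $w^{-e}$, and its divisor is now $\sum a_ix_i+\sum_{i\notin I}t_i-ey$. So our point lies in the copy of $Z_{k-|I|}$ inside the locus where $t_i=y$ for all $i\in I$.

Every component of $Z_k\cap D$ has dimension $\rho+k-2$, and the copies with $|I|\geq2$ have smaller dimension. Therefore every component of $Z_k\cap D$ is a component of $Z_{k-1}$.

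It remains to see that each component of $Z_{k-1}$ occurs with multiplicity one. Near a point of $V^\circ(a,1^{k-1})\subset D$, consider the section $\cO(\sum a_ix_i+\sum t_i-(d+k)y)$ of the Jacobian over $X_k$. Its restriction to $D$ is transversal to the zero section by Lemma~\ref{transv}. So its zero locus is smooth and meets $D$ transversally along $V^\circ(a,1^{k-1})$. Away from $D$ this zero locus is $V^\circ(a,1^k)$, hence it coincides with $Z_k$ near our point.
\end{proof}

\subsection{Pascal's rule}

Let $E_{i,j}$ be the push-forward of $[V(a,1^{i+j})]$ to $\oM_{g,1+s+i}$, and put
\[
F(i,j)=\pi_*\Bigl(\frac{E_{i,j}}{1-\psi}\Bigr).
\]
Let $p\colon\oM_{g,2+s+i}\to\oM_{g,1+s+i}$ be the universal curve, and let $D$ be the image of its section $y$. By definition, $p_*E_{i+1,j}=E_{i,j+1}$. Now replace $a$ by $(a,1^i)$ in Lemma~\ref{collision}. The class $E_{i+1,j}$ is the image of $[Z_{j+1}]$ under the projection of $X_{j+1}$ to its last factor. So the lemma and the projection formula give $p_*(D\cdot E_{i+1,j})=E_{i,j}$.

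The usual comparison $\psi^n=p^*\psi^n+D\cdot p^*\psi^{n-1}$ can be written as
\[
\frac1{1-\psi}=(1+D)\cdot p^*\frac1{1-\psi}.
\]
Multiplying by $E_{i+1,j}$ and pushing forward, we get
\[
F(i+1,j)=F(i,j+1)+F(i,j).
\]
Thus raising $j$ by one takes the finite difference in $i$, and
\[
F(0,g)=\sum_{j=0}^g(-1)^j\binom gjF(g-j,0).
\]
By Lemma~\ref{degree}, the left-hand side equals $g!/(1-\psi)$. The part of codimension $n$ of this equality is~\eqref{identity}. \qed

\appendix

\section{Hurwitz numbers of polynomials}

\subsection{The formula}

Let $A_1=(d),A_2,\dots,A_m$, $m\geq3$, be partitions of $d$. Write $A_p=(a_j)_{j\in J_p}$ for $p\geq2$, with disjoint index sets $J_p$, and assume that $\sum_{p\ge2}\sum_{j\in J_p}(a_j-1)=d-1$. Let $h$ be the weighted number of covers $\CP\to\CP$ with these ramification types over $m$ given points. Let $\oM_{0,N}$ have marked points $y$ and all the $x_j$.

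For a fixed $p$, call $y$ and the $x_j$ with $j\in J_p$ \emph{heavy}, and the other points \emph{light}. For a light point $x_k$, let $\psi_{p,k}$ be the pull-back of the $\psi$-class at $x_k$ under the map that forgets the other light points. For weights $b_j\geq0$ on the light points, the classes $\Psi_p(b)$ of~\cite{sh} are given by $\Psi_p(0)=1$ and
\begin{equation}\label{Psi}
\Psi_p(b+1_k)=(b_k+1)\psi_{p,k}\Psi_p(b)-\sum_U\Bigl(\sum_{j\in U}b_j\Bigr)D_{U\cup k}\Psi_p(b^U).
\end{equation}
Here $U$ runs over the nonempty sets of light indices not containing $k$. The boundary divisor $D_{U\cup k}$ separates $U\cup\{k\}$ from the other points, and $b^U$ is obtained by moving the weights of $U$ to $k$. Let $\Psi_p$ be the class with $b_j=a_j-1$.

\begin{theorem}[{\cite[Theorem 1]{sh}}]
We have
\[
h\cdot\prod_{p=2}^m|\aut(A_p)|=\int_{\oM_{0,N}}(d\cdot\psi)^{m-3}\prod_{p=2}^m\Psi_p.
\]
\end{theorem}

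We show that the integrand is an Euler class, and count the zeros of a section. The count is close to the one in~\cite{lz}.

\subsection{$\Psi_p$ is an Euler class}

In the universal curve, contract all tails that carry only light points, as in~\cite{ha}. Light points may now coincide, but they avoid nodes and heavy points. Let $\omega$ be the dualizing sheaf twisted by the heavy points. Let $B_p(b)$ be the vector bundle of sections of $\omega$ over the divisor $\sum b_jx_j$.

The kernel of $B_p(b+1_k)\to B_p(b)$ is the line bundle $\omega(-\sum b_jx_j)|_{x_k}$. Its first Chern class is $(b_k+1)\psi_{p,k}-\sum_{j\neq k}b_j[x_j=x_k]$, where $[x_j=x_k]=\sum_{U\ni j}D_{U\cup k}$. Also, $B_p(b)=B_p(b^U)$ over $D_{U\cup k}$. So the Euler classes of the $B_p(b)$ satisfy~\eqref{Psi}. This also shows that~\eqref{Psi} is consistent. From now on $b_j=a_j-1$, so that $B_p=B_p(b)$ has rank $|J_p|-1$.

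\subsection{A section and its zeros}

The form $\omega_p\in H^0(\omega)$ with residues $a_j$ at the heavy points $x_j$ gives a section of $B_p$.

Project all $x_j$ to the component containing $y$. Let $z_j$ be their positions in an affine coordinate $z$ with $z(y)=\infty$ and $z_{j_0}=0$, for a fixed $j_0\in J_2$. The $z_j$ are Kapranov's sections of $\LL$~\cite{k}; by stability they are not all zero. Put
\[
P_p=\prod_{j\in J_p}(z-z_j)^{a_j},\qquad Q=d\cdot\prod_{\text{all }j}(z-z_j)^{a_j-1},\qquad v_p=-P_p(0).
\]
Each $v_p$ is a section of $\LL^d$, and $v_2=0$. Fix distinct numbers $\lambda_2=0$, $\lambda_3=1$, $\lambda_4,\dots,\lambda_m$. The forms $\omega_p$ and the differences $v_p-\lambda_pv_3$, $p\geq4$, give a section of the bundle $\bigoplus B_p\oplus(\LL^d)^{\oplus(m-3)}$ of rank $N-3$. Consider a zero of this section.

We claim that $P_p'=Q$ for all $p$. The form $\omega_p$ has nonzero residues at all nodes of the contracted curve. So it has exactly $|J_p|-1$ zeros, and its divisor is $\sum b_jx_j$. On the component of $y$ it equals $P_p'\,dz/P_p$. Hence $P_p'$ and $Q$ have the same order wherever $P_p\neq0$. Next, suppose that $\kappa\geq1$ heavy points of total multiplicity $\mu$ project to one point. Then $\kappa-1$ zeros of $\omega_p$ project there too, since this is the degree of $\omega$ on the attached branch, if there is one. So $Q$ has order $(\mu-\kappa)+(\kappa-1)=\mu-1$ there, as does $P_p'$. This proves the claim, and it follows that $P_p=P_2-v_p$.

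If $v_3=0$, then all $P_p$ coincide, and every root of $P_2'$ is a root of $P_2$. Then $P_2$ has a single root and all $z_j$ vanish, which is impossible. So we can scale $z$ to get $v_p=\lambda_p$ for all $p$. Now points from different sets $J_p$ have different projections. If $\kappa$ points from the same $J_p$ have one projection, then $P'_p=Q$ gives $\mu-1=\mu-\kappa$, so $\kappa=1$. Thus the curve is smooth, and $P_2$ has type $A_p$ over $\lambda_p$, with labeled preimages. Conversely, each such labeled polynomial gives a zero. So there are $h\prod|\aut(A_p)|$ zeros.

Finally, these zeros are simple. Along a tangent vector to the zero scheme, with $v_3=1$, the equations $P_p=P_2-\lambda_p$ persist. So all $P_p$ have the same variation $\dot P$. It has degree less than $d$ and is divisible by every $(z-z_j)^{a_j-1}$. Hence $\dot P=cQ=cP_p'$, that is, $\dot z_j=-c$ for all $j$. Since $\dot z_{j_0}=0$, the tangent vector is zero. \qed

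\section{The recursive relation}

Here we follow~\cite{sh} (see also~\cite{bssz}), with Lemma~\ref{crit} in place of Ionel's lemma. We indicate the genus by a subscript. By $V_g(a;b)$ we denote the closure of the locus where $\sum a_ix_i\sim\sum b_ty_t$.

\subsection{A formula for cycles}

We claim that
\begin{equation}\label{split}
\psi\cdot[V_g(a)]=\sum\frac{\rho_2}{d\rho}\cdot\frac{b_1\cdots b_j}{j!}\;
gl_*\bigl([V_{g_1}(a_{I^c},b)]\times[V_{g_2}(a_I;b)]\bigr).
\end{equation}
The sum is over nonempty $I\subset\{1,\dots,s\}$, ordered tuples $b=(b_1,\dots,b_j)$ of positive integers with $\sum b_t=\sum_{i\in I}a_i$, and genera with $g_1+g_2+j-1=g$. We put $\rho_2=2g_2-2+|I|+j$ and require $0<\rho_2<\rho$. The map $gl$ glues the $j$ pairs of points that correspond to $b$.

Let $\overline H$ be the normalized space of admissible covers~\cite{hm,acv} with labeled zeros and numbered simple branch points. The source map $st\colon\overline H\to V_g(a)$ has degree $\rho!$, and the target map $br\colon\overline H\to\oM_{0,\rho+2}$ is finite and flat. For $\emptyset\ne R\subset\{1,\dots,\rho\}$, $|R|<\rho$, let $D_R$ be the divisor that separates $0$ and $R$ from $\infty$ and the other branch points. By Lemma~\ref{crit}, the $v_i$ are sections of $st^*\LL^d$ with no common zero. Their ratios are cross-ratios on $\oM_{0,\rho+2}$. So the divisor of $v_i$ is $\sum_{R\ni i}br^*D_R$, and
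\[
d\rho\cdot st^*\psi=\sum_R|R|\,br^*D_R.
\]

The multiplicities in $br^*D_R$ count nearby smooth covers. Cut the target of such a cover along the circle that is being pinched. The part over the side of $\infty$ is connected, since there is only one pole. Over the side of $0$, a component unramified over $R$ is a disc around some $x_i$. It involves no choice, and in the limit $st$ contracts it to $x_i$. If there are two or more other components, then rescaling the function on one of them gives positive-dimensional fibers of $st$, so the contribution is zero.

Hence we may assume that there is exactly one other component. Let it have genus $g_2$, zeros $x_i$ for $i\in I$, and boundary circles of degrees $b_1,\dots,b_j$. With these circles numbered, there are $b_1\cdots b_j$ ways to glue the two sides, and each cover arises $j!$ times. The choices of $R$ and of the numberings of branch points on both sides give the factor $\binom{\rho}{\rho_2}\rho_2!(\rho-\rho_2)!=\rho!$, which cancels the degree of $st$. This proves~\eqref{split}.

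\subsection{Integration of Witten's class}

For $n\geq1$, integrate $\psi^{n-1}c_W$ over~\eqref{split}. By the factorization axiom~\cite{jkv,p}, the class $gl^*c_W$ is the sum of the products of Witten's classes of the two factors, over all labels $(u_t,r-2-u_t)$, $0\leq u_t\leq r-2$, at the glued pairs.

Put $q=|I|+j$. The cycle $V_{g_2}(a_I;b)$ has dimension $2g_2-3+q$. Witten's class with labels $\mu_1,\dots,\mu_q$ has degree $((g_2-1)(r-2)+\sum\mu_i)/r$. For $g_2\geq2$ this is less than $g_2-1+q\leq 2g_2-3+q$. So only the terms with $g_2=0$ and $g_2=1$ remain, with $\rho_2=|I|+j-2$ and $\rho_2=|I|+j$ respectively. This is Theorem~5 of~\cite{sh}, where the product in the genus one factor should be taken over $i\in I$.

The same inequality gives $S^0_{g,m}=0$ for $g\geq2$. The other two assertions of Theorem~6 of~\cite{sh} follow from the definitions, since $V_0(a)=\oM_{0,1+s}$.

\end{document}
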